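\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ba}{\backslash}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\one}{\mathbf{1}}

\title[Excluded minors for twists of small width]{On the size of the excluded minors for delta-matroids with a twist of small width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35 (primary), 05C10, 05C83 (secondary)}

\begin{document}

\begin{abstract}
The delta-matroids with a twist of width at most $k$ form a minor-closed class, which for $k=0$ is the class of twists of matroids. When $k\le 1$ its excluded minors have at most three elements. We prove that in general its largest excluded minor has $2^{\Theta(k)}$ elements. In contrast, an excluded minor that is representable over some field has $O(k^3)$ elements, and there are ribbon-graphic excluded minors with $\Omega(k^2)$ elements. Both upper bounds come from a structure theorem for the elements that can be neither deleted nor contracted without lowering the minimum width of a twist.
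\end{abstract}

\maketitle

\section{Overview}

The width of a delta-matroid is the difference in size between its largest and smallest feasible sets, so matroids are the delta-matroids of width zero. Twisting can change the width, and we write $\omega(D)$ for the least width of a twist of $D$. When $D$ comes from a ribbon graph, $\omega(D)$ is the least Euler genus of a partial dual. The class $\W_k$ of delta-matroids with $\omega(D)\le k$ is minor-closed. Our subject is how large its excluded minors can be.

Guided by ribbon graphs, Chun, Moffatt, Noble and Rueckriemen~\cite{CMNR2} found a rough structure theorem for $\W_0$, and deduced from work of Duchamp~\cite{Du} that this class has three excluded minors. Chun, Hall, Merino, Moffatt and Noble~\cite{CHMMN} obtained a structure theorem and the excluded minors for $\W_1$. The corresponding characterisations for ribbon graphs are due to Moffatt~\cite{Mo1,Mo2}. In all of these results the excluded minors have at most three elements. Later work has treated the maximum width of a twist~\cite{JLYZ} and the set of widths that occur~\cite{ZY}. We know of no published bound on the excluded minors for $\W_k$ when $k\ge2$.

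Let $m(k)$ be the largest number of elements in an excluded minor for $\W_k$. We determine its growth up to the constant in the exponent. For all sufficiently large $k$,
\[ 2^{k/12}\le m(k)\le \tfrac13(4^{k+2}-1). \]
The upper bound holds for every $k$, and the lower bound holds already for even delta-matroids. Representability changes the answer. If $m_{\mathrm{rep}}(k)$ is the corresponding maximum over the excluded minors that are representable over some field, then for every $k$,
\[ \tfrac12(k+1)(k+2)\le m_{\mathrm{rep}}(k)\le \tfrac12(k+2)^2(k+3). \]
The same two bounds hold for binary delta-matroids and for ribbon graphs. We have not closed the gap between them; see Question~\ref{q}.

The link between width and size is a matroid whose rank is the width of $D$ and which imitates the harmonic $1$-forms of an embedded graph. Several of the ideas that we apply to it have antecedents. Lemma~\ref{l.persist} is a form of the persistence property of bisubmodular functions~\cite{IWY,Ko}. Crossing a separation of $D\ba e$ with one of $D/e$ is the approach of Geelen, Gerards, Robertson and Whittle~\cite{GGRW} to the excluded minors for branch-width. Counting critical elements by the dimension of a space of products goes back to Lov\'asz~\cite{Lo}, and was applied to cuts in graphs by Kratsch and Wahlstr\"om~\cite{KW}.

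Section~\ref{s2} collects what we need about delta-matroids, representations and ribbon graphs. In Section~\ref{s3} we prove the structure theorem and the exponential upper bound. Section~\ref{s4} contains the two bounds for representable delta-matroids, and in Section~\ref{s5} we construct excluded minors of exponential size.

\section{Background on delta-matroids}\label{s2}

\subsection{Delta-matroids}

We follow~\cite{CMNR2} for delta-matroids and~\cite{Ox} for matroids. A \emph{delta-matroid}~\cite{Bo1} is a pair $D=(E,\F)$, where $E$ is a finite set and $\F$ is a non-empty family of \emph{feasible} subsets of $E$ satisfying the symmetric exchange axiom: if $X,Y\in\F$ and $u\in X\btu Y$, then $X\btu\{u,v\}\in\F$ for some $v\in X\btu Y$, possibly $v=u$. It is \emph{even} if the sizes of its feasible sets all have the same parity. The smallest and the largest feasible sets are the bases of matroids $D_{\min}$ and $D_{\max}$, and the \emph{width} $w(D)$ is the difference between their ranks. The \emph{twist} $D*A$ has feasible sets $F\btu A$ for $F\in\F$, and the \emph{dual} is $D^*=D*E$. Thus $\omega(D)=\min_{A\subseteq E}w(D*A)$.

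A \emph{loop} lies in no feasible set, and a \emph{coloop} lies in all of them. If $e$ is neither, then $D\ba e$ and $D/e$ are the delta-matroids on $E-e$ whose feasible sets are the sets $F-e$, for $F\in\F$ with $e\notin F$ and with $e\in F$, respectively. If $e$ is a loop or coloop, both use all $F\in\F$. The order in which elements are deleted and contracted does not matter~\cite{BD}. The minors $(D*A)\ba e$ and $(D*A)/e$ are, in some order, twists of $D\ba e$ and $D/e$. Taking a minor never increases $\omega$, as shown in~\cite{CHMMN}.

\begin{definition}
An element $e$ of $D$ is \emph{essential} if $\omega(D\ba e)<\omega(D)$ and $\omega(D/e)<\omega(D)$.
\end{definition}

All twists of $D$ have the same essential elements. Loops and coloops are not essential, and every element of an excluded minor for $\W_k$ is essential.

It is convenient to describe twists by linear functions. For $x\in\mathbb{R}^E$ put $x(F)=\sum_{f\in F}x_f$ and
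\[ W(x)=\max_{F\in\F}x(F)-\min_{F\in\F}x(F). \]
Then $W$ is a seminorm. A feasible set attaining the maximum is a \emph{maximiser} of $x$. We write $\one_Z$ for the indicator vector of $Z$. A \emph{sign vector} is a member of $\{1,-1\}^E$, and a \emph{part} of it is any vector obtained by changing some of its entries to zero. If $x=\one_A-\one_{E-A}$, then $|F\btu A|=|A|-x(F)$, so $W(x)=w(D*A)$. Hence $\omega(D)$ is the minimum of $W$ over all sign vectors.

\begin{lemma}[Chun et al.~\cite{CMNR1}]\label{l.useful}
For each $Z\subseteq E$, the minimum of $|F\cap Z|$ over the feasible sets of $D$ is attained by a basis of $D_{\min}$.
\end{lemma}

\begin{corollary}\label{c.common}
If $y$ is a part of a sign vector $x$, then $x$ and $y$ have a common maximiser. Moreover $W(x+2y)=W(x)+2W(y)$.
\end{corollary}

\begin{proof}
Let $x=\one_A-\one_{E-A}$ and let $Z$ be the support of $y$. Then $|(F\btu A)\cap Z|=|A\cap Z|-y(F)$, so the first statement is Lemma~\ref{l.useful} for $D*A$. Applying it also to $-x$ and $-y$ gives the second.
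\end{proof}

Throughout we write $M_1=D_{\max}$ and $M_2=(D_{\min})^*$. By Corollary~\ref{c.common} with $x=\pm\one_E$, their rank functions are
\[ r_1(Z)=\max_{F\in\F}|Z\cap F| \qquad\text{and}\qquad r_2(Z)=\max_{F\in\F}|Z-F|. \]
We set
\[ \mu(Z)=W(\one_Z)=r_1(Z)+r_2(Z)-|Z|. \]
The function $\mu$ is non-negative and submodular, with $\mu(\emptyset)=0$ and $\mu(E)=w(D)$. Passing from $D$ to $D^*$ interchanges $r_1$ and $r_2$ and leaves $\mu$ unchanged.

\subsection{Representations}\label{s.rep}

A subspace $N$ of $\mathbb{F}^E$ \emph{represents} a matroid $M$ if $r_M(Z)$ is the dimension of the projection $N|Z$ of $N$ to $\mathbb{F}^Z$, for every $Z\subseteq E$. In this case $N^\perp$ represents $M^*$. Also, $Z$ fails to span $e$ if and only if some vector of $N$ is zero on $Z$ and equal to one at $e$. Products and inverses of vectors are taken coordinatewise, and we use the same symbol for a subspace and its span over an extension field.

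The \emph{union} $M\vee M'$ of two matroids on $E$ has as independent sets the unions of an independent set of each. Its rank function is
\begin{equation}\label{e.union}
r_{M\vee M'}(X)=\min_{Y\subseteq X}\bigl(r_M(Y)+r_{M'}(Y)+|X-Y|\bigr);
\end{equation}
see~\cite{Ox}. If $N$ and $N'$ represent $M$ and $M'$ over $\mathbb{F}$, and the coordinates of $u$ are algebraically independent over $\mathbb{F}$, then $N+uN'$ represents $M\vee M'$. This standard fact follows by stacking matrices with row spaces $N$ and $uN'$ and taking Laplace expansions, in which distinct terms carry distinct monomials.

If $C$ is a symmetric or skew-symmetric matrix over $\mathbb{F}$ indexed by $E$, then the sets $X$ for which the principal submatrix $C[X]$ is non-singular form a delta-matroid $D(C)$. A delta-matroid $D$ is \emph{representable} over $\mathbb{F}$ if it has a twist of this form. In that case $D*B$ has this form for every feasible set $B$~\cite{Bo2}. \emph{Binary} means representable over $\mathrm{GF}(2)$. We include a proof of the following well-known fact.

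\begin{lemma}\label{l.rep}
If $D$ is representable over $\mathbb{F}$, then so are the matroids $M_1$ and $M_2$.
\end{lemma}

\begin{proof}
By duality it suffices to treat $D_{\min}$. Let $B$ be one of its bases and write $D*B=D(C)$. No non-empty subset of $B$ is feasible in $D(C)$, and considering subsets of size one and two gives $C[B]=0$. So if $|X\cap B|=|X-B|$, then $\det C[X]=\pm(\det C[X\cap B,X-B])^2$. Hence the bases of $D_{\min}$ are the column bases of the matrix $(\,I\mid C[B,E-B]\,)$.
\end{proof}

\subsection{Delta-matroids from ribbon graphs}\label{s.rg}

The spanning quasi-trees of a ribbon graph $G$ are the feasible sets of a binary delta-matroid $D(G)$ whose width is the Euler genus $\gamma(G)$. Partial duality, deletion and contraction in $G$ correspond to twisting, deletion and contraction in $D(G)$; see~\cite{CMNR1,CMNR2}.

We will use the description of partial duals through medial graphs~\cite{Ch,EMM}. Let $Q$ be a connected $4$-regular graph with $n$ vertices, drawn in a surface. Each vertex has two \emph{smoothings}, which join its four half-edges in two non-crossing pairs. A \emph{state} $\sigma$ chooses a smoothing at each vertex, and so divides $Q$ into closed curves, say $|\sigma|$ of them. Let $\bar\sigma$ make the other choice at every vertex. Attaching a disc to $Q$ along each curve of $\sigma$ and of $\bar\sigma$ gives a closed surface $\Sigma_\sigma$. In this surface $Q$ is the medial graph of a ribbon graph $G_\sigma$ whose vertices are the discs of $\sigma$, and
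\begin{equation}\label{e.euler}
\gamma(G_\sigma)=2+n-|\sigma|-|\bar\sigma|.
\end{equation}
The ribbon graphs $G_\sigma$ are exactly the partial duals of any one of them. Smoothing a vertex of $Q$ in the two possible ways corresponds to deleting and to contracting the associated edge.

\section{Twists of minimum width}\label{s3}

To bound the number of essential elements in terms of the width, we look for a matroid on $E$ whose rank is the width. Ribbon graphs suggest one. If $G$ is orientable, then over the reals $M_1$ is represented by the closed $1$-forms on $G$ and $M_2$ by the flows. Given positive edge weights, the closed forms that become flows when multiplied by the weights are the harmonic forms, and they make up a space of dimension $\gamma(G)$. Intersection of subspaces is dual to sum, which leads to the following definition for an arbitrary delta-matroid.

\begin{definition}
The \emph{harmonic matroid} of $D$ is $H=H(D)=(M_1^*\vee M_2^*)^*$.
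\end{definition}

\begin{proposition}\label{p.rank}
For each $X\subseteq E$ we have $r_H(X)=\min\{\mu(Z):X\subseteq Z\subseteq E\}$. In particular, $H$ has rank $w(D)$.
\end{proposition}

\begin{proof}
Let $\rho$ be the rank function of $M_1^*\vee M_2^*$. The rank of $E-Z$ in $M_i^*$ is $|E-Z|+r_i(Z)-r_i(E)$. Putting $Y=E-Z$ in Equation~\eqref{e.union} therefore gives
\[ |X|+\rho(E-X)=c+\min_{Z\supseteq X}\mu(Z), \]
where $c=2|E|-r_1(E)-r_2(E)$. The case $X=\emptyset$ shows that $c=\rho(E)$, and the result follows since $r_H(X)=|X|+\rho(E-X)-\rho(E)$.
\end{proof}

Call $Z$ \emph{tight} if $r_H(Z)=\mu(Z)$, that is, if $\mu(Y)\ge\mu(Z)$ whenever $Y\supseteq Z$. If $Z$ is tight and $Y$ is arbitrary, submodularity gives
\[ \mu(Y\cap Z)\le\mu(Y)+\mu(Z)-\mu(Y\cup Z)\le\mu(Y). \]
Applying this twice shows that the intersection of two tight sets is tight. We can now state the structure theorem. The blocks of a partition are allowed to be empty.

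\begin{theorem}\label{t.structure}
Let $e$ be an essential element of a delta-matroid $D$. Then there are partitions $(A_1,B_1)$ and $(A_2,B_2)$ of $E-e$ such that
\begin{enumerate}
\item\label{i.tight} $A_i\cup e$ and $B_i\cup e$ are tight, for $i=1,2$;
\item\label{i.span} neither $A_i$ nor $B_i$ spans $e$ in $M_i$, for $i=1,2$;
\item\label{i.four} none of $A_1\cap A_2$, $A_1\cap B_2$, $B_1\cap A_2$ and $B_1\cap B_2$ spans $e$ in $H(D)$.
\end{enumerate}
Moreover $\omega(D)\le\omega(D\ba e)+2$.
\end{theorem}

The proof rests on two lemmas. When $D$ is a matroid its tight sets are its separators, so the first lemma extends the observation in~\cite{CMNR2} that only separators twist a matroid into a matroid.

\begin{lemma}\label{l.persist}
If the sign vector $x=\one_Z-\one_{E-Z}$ satisfies $W(x)\le\omega(D)+1$, then $Z$ is tight.
\end{lemma}

\begin{proof}
Let $Y\supseteq Z$ and put $y=\one_Y-\one_{E-Y}$. Then $y+2\one_Z=x+2\one_Y$, and $\one_Z$ is a part of $y$. By Corollary~\ref{c.common} and the triangle inequality,
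\[ \omega(D)+2\mu(Z)\le W(y)+2\mu(Z)=W(x+2\one_Y)\le\omega(D)+1+2\mu(Y). \]
Since $\mu$ takes integer values, $\mu(Z)\le\mu(Y)$.
\end{proof}

\begin{lemma}\label{l.either}
Let $(P,P')$ be a partition of $E-e$, and let $x=\one_P-\one_{P'}$. If some maximiser of $x$ contains $e$, then $P$ does not span $e$ in $M_1$. If some maximiser of $x$ avoids $e$, then $P'$ does not span $e$ in $M_2$. In particular, at least one of these conclusions holds.
\end{lemma}

\begin{proof}
In the first case every maximiser of the sign vector $x+\one_e$ contains $e$. By Corollary~\ref{c.common}, one of them also maximises $\one_P$, and so $r_1(P\cup e)>r_1(P)$. In the second case every maximiser of $x-\one_e$ avoids $e$. One of them also maximises $-\one_{P'}$, and so $r_2(P'\cup e)>r_2(P')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.structure}]
Choose a partition $(A_1,B_1)$ of $E-e$ for which $(D\ba e)*A_1$ has minimum width, and put $x=\one_{A_1}-\one_{B_1}$. As $e$ is not a coloop, we may let $a$ and $b$ be the least and greatest values of $x$ on the feasible sets avoiding $e$. Then $b-a=\omega(D\ba e)\le\omega(D)-1$.

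If a feasible set $F$ contains $e$, then symmetric exchange gives a feasible set $F\btu\{e,f\}$ avoiding $e$, so $a-1\le x(F)\le b+1$. It follows that on $\F$ the sign vector $x+\one_e$ takes all of its values in $[a,b+2]$. Thus
\[ \omega(D)\le W(x+\one_e)\le\omega(D\ba e)+2\le\omega(D)+1. \]
This proves the final assertion, and Lemma~\ref{l.persist} shows that $A_1\cup e$ is tight.

Since $W(x+\one_e)>b-a$, some feasible set $F$ has $(x+\one_e)(F)\ge b+1$. Such a set contains $e$ and has $x(F)\ge b$. So $x$ has a maximiser containing $e$, and by Lemma~\ref{l.either} the set $A_1$ does not span $e$ in $M_1$. Replacing $x$ by $-x$ gives the same two conclusions for $B_1$. This proves \eqref{i.tight} and \eqref{i.span} for $i=1$, and the case $i=2$ follows by applying the argument to $D^*$.

Let $X$ be one of the four sets in \eqref{i.four}. By \eqref{i.tight}, $X\cup e$ is an intersection of two tight sets, so it is tight. By \eqref{i.span}, adding $e$ to $X$ increases both $r_1$ and $r_2$. Therefore $r_H(X\cup e)=\mu(X\cup e)=\mu(X)+1>r_H(X)$.
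\end{proof}

\begin{theorem}\label{t.upper}
A delta-matroid $D$ has at most $\frac13(4^{\omega(D)}-1)$ essential elements. Consequently every excluded minor for $\W_k$ has at most $\frac13(4^{k+2}-1)$ elements.
\end{theorem}

\begin{proof}
After twisting, we may assume that $H(D)$ has rank $\omega(D)$. We show by induction on $j$ that a set $X$ of essential elements with $r_H(X)\le j$ has size at most $\frac13(4^j-1)$. This is clear if $X$ is empty. Otherwise take $e\in X$. By Theorem~\ref{t.structure}\eqref{i.four}, $X-e$ is a union of four sets that do not span $e$, and each of them has rank less than $r_H(X)$. Hence $j\ge1$ and $|X|\le1+\frac43(4^{j-1}-1)=\frac13(4^j-1)$.

If $D$ is an excluded minor for $\W_k$, then all of its elements are essential, and $\omega(D)\le k+2$ by the last assertion of Theorem~\ref{t.structure}.
\end{proof}

\section{Representable delta-matroids and ribbon graphs}\label{s4}

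For representable delta-matroids, the induction in Theorem~\ref{t.upper} can be replaced by a dimension count.

\begin{theorem}\label{t.cubic}
Let $D$ be representable over some field, and let $\omega=\omega(D)$. Then $D$ has at most $\frac12\omega^2(\omega+1)$ essential elements. Consequently every representable excluded minor for $\W_k$ has at most $\frac12(k+2)^2(k+3)$ elements.
\end{theorem}

Given a representation of $H(D)$, Theorem~\ref{t.structure}\eqref{i.four} expresses $\one_e$ as a product of four of its vectors, which yields a quartic bound. To save one factor we use a representation depending on a parameter, in which a single vector tends to zero on two of the four sets at once.

Let $D$ be representable over $\mathbb{F}$, with $E=\{1,\dots,n\}$. By Lemma~\ref{l.rep} there are subspaces $N_1$ and $N_2$ of $\mathbb{F}^E$ representing $M_1$ and $M_2$. For a vector $t$ whose coordinates are algebraically independent over $\mathbb{F}$, put
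\[ \Hh(t)=tN_1\cap t^{-1}N_2. \]
The orthogonal complement of this space is $t^{-1}(N_1^\perp+t^2N_2^\perp)$, which represents $M_1^*\vee M_2^*$ by Section~\ref{s.rep}. So $\Hh(t)$ represents $H(D)$.

Take indeterminates $u_1,\dots,u_n,z$, and set
\[ \mathbb{L}=\mathbb{F}(u_1,\dots,u_n),\qquad \mathbb{K}=\mathbb{L}(z),\qquad t_f=u_fz^f\quad(f\in E). \]
Then $\Hh(u)$ represents $H(D)$ over $\mathbb{L}$, and $\Hh(t)$ represents it over $\mathbb{K}$. For a subspace $U$ of $\mathbb{K}^Z$, let $U^0\subseteq\mathbb{L}^Z$ consist of the values at $z=0$ of those vectors in $U$ that have no pole there. These vectors form a direct summand, of rank $\dim U$, of the free module on $Z$ over the discrete valuation ring $\mathbb{L}[z]_{(z)}$. Hence
\begin{equation}\label{e.dim}
\dim_{\mathbb{L}}U^0=\dim_{\mathbb{K}}U.
\end{equation}

\begin{lemma}\label{l.peak}
Let $e$ be essential, with partitions as in Theorem~\ref{t.structure}. Then there are $j\in\{1,2\}$ and $\phi\in\Hh(t)$ such that the restriction of $\phi$ to $A_j\cup e$ has no pole at $z=0$ and takes the value $\one_e$ there.
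\end{lemma}

\begin{proof}
Say that $f\in E$ has \emph{type $1$} if $\{1,\dots,f-1\}$ does not span $f$ in $M_1$, and \emph{type $2$} otherwise. If $f$ has type $2$, then by Lemma~\ref{l.either} the set $\{f+1,\dots,n\}$ does not span $f$ in $M_2$. Let $j$ be the member of $\{1,2\}$ that is not the type of $e$, and put
\[ Z=A_j\cup e,\qquad U_1=(tN_1)|Z,\qquad U_2=(t^{-1}N_2)|Z,\qquad U=\Hh(t)|Z. \]

We claim that $\one_f\in U_i^0$ whenever $f\in Z$ has type $i$. If $i=1$, choose $x\in N_1$, with entries in $\mathbb{F}$, such that $x_f=1$ and $x_g=0$ for $g<f$. Since $t_g/t_f$ vanishes at $z=0$ when $g>f$, the vector $t_f^{-1}tx$ takes the value $\one_f$ at $z=0$. If $i=2$, choose $x\in N_2$ with $x_f=1$ and $x_g=0$ for $g>f$, and use $t_ft^{-1}x$ in the same way.

The claim gives $U_1^0+U_2^0=\mathbb{L}^Z$. So by Equation~\eqref{e.dim},
\[ \dim(U_1^0\cap U_2^0)=r_1(Z)+r_2(Z)-|Z|=\mu(Z). \]
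As $Z$ is tight, we also have $\dim U^0=r_H(Z)=\mu(Z)$. Since $U\subseteq U_1\cap U_2$, it follows that $U^0=U_1^0\cap U_2^0$.

By the claim, $\one_e\in U_{3-j}^0$. By Theorem~\ref{t.structure}\eqref{i.span}, $A_j$ does not span $e$ in $M_j$, so $\one_e$ lies in $U_j$ and hence in $U_j^0$. Therefore $\one_e\in U^0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cubic}]
After twisting we may assume that $w(D)=\omega$, so that $\Hh(t)$ and $\Hh(u)$ have dimension $\omega$. Let $T\subseteq\mathbb{K}^E$ be spanned by the products $\phi\psi\psi'$ with $\phi\in\Hh(t)$ and $\psi,\psi'\in\Hh(u)$. Then $\dim T\le\omega\binom{\omega+1}{2}$.

Let $e$ be essential, and take $j$ and $\phi$ from Lemma~\ref{l.peak}. The set $B_j$ is the union of two of the four sets in Theorem~\ref{t.structure}\eqref{i.four}. So there are $\psi,\psi'\in\Hh(u)$, with entries in $\mathbb{L}$, such that $\psi\psi'$ is zero on $B_j$ and equal to one at $e$. The product $\phi\psi\psi'$ is then zero on $B_j$, and on $A_j\cup e$ it takes the value $\one_e$ at $z=0$. Thus $\one_e\in T^0$. By Equation~\eqref{e.dim}, the number of essential elements is at most $\dim T$.

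The statement about excluded minors follows as in Theorem~\ref{t.upper}.
\end{proof}

If a ribbon graph is minor-minimal with no partial dual of Euler genus at most $k$, then its delta-matroid is a binary excluded minor for $\W_k$. This gives the following.

\begin{corollary}
Every excluded minor for the class of ribbon graphs with a partial dual of Euler genus at most $k$ has at most $\frac12(k+2)^2(k+3)$ edges.
\end{corollary}

Ribbon graphs also supply a lower bound. We use line arrangements in the projective plane, whose behaviour under smoothing is familiar from the work of Lins~\cite{Li}. Three lines give the two three-element excluded minors for $\W_0$.

\begin{theorem}\label{t.lines}
For each odd $m\ge3$ there is a ribbon graph $G$ with $\binom m2$ edges such that $\omega(D(G))=m-1$ and $D(G)$ is an excluded minor for both $\W_{m-3}$ and $\W_{m-2}$. Hence each $\W_k$ has a ribbon-graphic excluded minor with at least $\binom{k+2}{2}$ elements.
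\end{theorem}

\begin{proof}
Let $Q$ be the union of $m$ lines in the real projective plane, no three of them concurrent. It has $n=\binom m2$ vertices and, by Euler's formula, $n+1$ faces. Let $G$ be any of the ribbon graphs $G_\sigma$ of Section~\ref{s.rg}.

In each surface $\Sigma_\sigma$ the lines are closed curves, any two of which cross exactly once. Modulo $2$, their sum is the boundary of the discs of $\sigma$. So their intersection matrix over $\mathrm{GF}(2)$ has all off-diagonal entries equal to one and all row sums equal to zero. As $m$ is odd, its diagonal is zero and its rank is $m-1$. Hence $\gamma(G_\sigma)=\dim H_1(\Sigma_\sigma;\mathrm{GF}(2))\ge m-1$, and $\omega(D(G))\ge m-1$.

Now smooth a vertex $e$ of $Q$ in either way, obtaining a connected graph $Q'$ with $n-1$ vertices. Take a line $\ell$ through $e$ that runs along the channel opened by the smoothing and avoids all other vertices. It crosses $Q'$ at $m-2\ge1$ points, and it meets the interiors of at most $m-1$ faces of $Q$. The complement of $\ell$ is a disc, so its regions can be coloured black and white with the colour changing across $Q'$. Let $\sigma$ be the state of $Q'$ that follows the black corners at each vertex.

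At least $n-m+2$ faces of $Q$ have interior disjoint from $\ell$. Each gives a face of $Q'$ bounded by a curve of $\sigma$ or $\bar\sigma$ that avoids $\ell$. In addition, each of $\sigma$ and $\bar\sigma$ has a curve crossing $\ell$. By Equation~\eqref{e.euler}, the corresponding ribbon graph has Euler genus at most
\[ 2+(n-1)-(n-m+4)=m-3. \]
So $D(G)\ba e$ and $D(G)/e$ both lie in $\W_{m-3}$. The last assertion of Theorem~\ref{t.structure} now gives $\omega(D(G))=m-1$.
\end{proof}

\begin{question}\label{q}
Does every representable delta-matroid $D$ have at most $\binom{\omega(D)+1}{2}$ essential elements?
\end{question}

Theorem~\ref{t.lines} shows that this bound would be attained. It does hold if the empty set is feasible in some twist of minimum width. For that twist $\mu=r_1$, so $H=M_1$, and Theorem~\ref{t.structure}\eqref{i.span} expresses $\one_e$ as a product of just two vectors of $N_1$.

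\section{Excluded minors of exponential size}\label{s5}

Without representability, the exponential growth in Theorem~\ref{t.upper} cannot be avoided.

\begin{theorem}\label{t.lower}
For all sufficiently large $k$, the class $\W_k$ has an even excluded minor with at least $2^{k/12}$ elements.
\end{theorem}

Theorem~\ref{t.structure} indicates what to look for: a matroid of small rank with many elements $v$ for which everything except $v$ is covered by a few flats avoiding $v$. We first build such a matroid and then turn it into a delta-matroid. Let $k$ be large, and put
\[ r=\lfloor k/2\rfloor+2,\qquad s=\lfloor r/3\rfloor+1,\qquad n=\lfloor2^{s/2}\rfloor. \]
Then $k\in\{2r-4,2r-3\}$ and $r\ge3s-3$. Also $s\ge(k+5)/6$, so $n\ge2^{k/12}\ge r$ for large $k$. Let $S$ be a set of size $n$, and let $V=S\cup\{p_1,q_1,\dots,p_n,q_n\}$. Call a subset of $V$ \emph{balanced} if it contains exactly one element of each pair $\{p_i,q_i\}$.

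\begin{lemma}\label{l.random}
For large $k$ there are partitions $(A_v,B_v)$ of $V-v$ into balanced sets, one for each $v\in S$, such that the family $\A$ of these $2n$ sets has the following properties.
\begin{enumerate}
\item\label{i.small} Any $s$ members of $\A$ have fewer than $s$ common elements.
\item\label{i.far} Any two members of $\A$ differ on at least $s$ of the pairs $\{p_i,q_i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the partitions independently and uniformly at random. The probability that $s$ given members all contain $s$ given elements is either $0$ or $2^{-s^2}$. So \eqref{i.small} fails with probability at most $\binom{2n}{s}\binom{3n}{s}2^{-s^2}\le6^s/(s!)^2$. The sets $A_v$ and $B_v$ differ on all $n$ pairs. Any other two members differ on each pair independently with probability $\frac12$. So \eqref{i.far} fails with probability at most $2n^2\cdot n^s2^{-n}$. Both bounds tend to zero as $k\to\infty$.
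\end{proof}

\begin{lemma}\label{l.matroid}
There is a loopless matroid $M$ on $V$ of rank $r$ in which every member of $\A$ has rank $r-1$, and in which $r_M(Z)+r_M(V-Z)\ge2r-1$ for every balanced set $Z$.
\end{lemma}

\begin{proof}
For $J\subseteq\A$ let $V_J$ be the intersection of the members of $J$, with $V_\emptyset=V$. Declare $I\subseteq V$ to be independent if
\begin{equation}\label{e.indep}
|I\cap V_J|\le r-|J|
\end{equation}
whenever $|J|<s$. Singletons are independent, as are subsets of independent sets. Inequality~\eqref{e.indep} holds automatically when $s\le|J|\le2s-2$, since then $|V_J|\le s-1\le r-|J|$.

Fix an independent set $I$, and call $J$ \emph{full} if $|J|<s$ and equality holds in~\eqref{e.indep}. If $J$ and $J'$ are full, then
\[ |I\cap V_{J\cap J'}|\ge|I\cap V_J|+|I\cap V_{J'}|-|I\cap V_{J\cup J'}|\ge r-|J\cap J'|, \]
so $J\cap J'$ is full. Suppose that $I$ is a maximal independent subset of a dependent set $Z$. Each element of $Z-I$ lies in $V_J$ for some full $J$. So $Z-I\subseteq V_{J_0}$, where $J_0$ is the intersection of all the full sets, and hence $|I|=r-|J_0|+|Z-V_{J_0}|$. On the other hand, \eqref{e.indep} gives $|I|\le r-|J|+|Z-V_J|$ whenever $|J|<s$. Thus all maximal independent subsets of any set have the same size, and we have a matroid $M$ with
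\[ r_M(Z)=\min\Bigl\{|Z|,\ \min_{|J|<s}\bigl(r-|J|+|Z-V_J|\bigr)\Bigr\}. \]

Let $Z$ be balanced, so that $|Z|\ge n\ge r$. If $2\le|J|<s$, then $|Z-V_J|\ge s>|J|$ by Lemma~\ref{l.random}\eqref{i.far}. So $Z$ has rank $r-1$ if it lies in a member of $\A$, and rank $r$ otherwise. Suppose that both $Z$ and $V-Z$ lie in members of $\A$, say with $Z\subseteq A_v$. The member containing $V-Z$ agrees with $B_v$ on every pair, so it is $B_v$. This is impossible, as $v\notin A_v\cup B_v$. So one of $Z$ and $V-Z$ has rank $r$, and the lemma follows.
\end{proof}

Now let $E=S\cup\{a_1,b_1,\dots,a_n,b_n\}$. For $X\subseteq E$ define a subset of $V$ by
\[ I(X)=(X\cap S)\cup\{p_i:a_i,b_i\in X\}\cup\{q_i:a_i,b_i\notin X\}. \]
Let $\F$ consist of the sets $X$ for which $I(X)$ is independent in $M$ and $|I(X)|\equiv r\pmod2$, and put $D=(E,\F)$.

Changing one element of $X$ adds one element to $I(X)$ or removes one from it. In particular, if $I(X)$ is independent, then $X$ differs from a member of $\F$ in at most one element. Indeed, the parity can be corrected by removing an element from $I(X)$ or, if $I(X)$ is empty, by adding an element of $S$.

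\begin{lemma}\label{l.delta}
The set system $D$ is an even delta-matroid.
\end{lemma}

\begin{proof}
By the remarks above, $\F$ is non-empty and the sizes of its members all have the same parity. Let $X,Y\in\F$ and $u\in X\btu Y$, and put $X'=X\btu\{u\}$. It suffices to find $v\in X'\btu Y$ for which $I(X'\btu\{v\})$ is independent, as the parity will then be correct.

Any $c\in I(X')-I(Y)$ can be removed from $I(X')$ by changing one element $v$ of $X'\btu Y$. If $c\in S$ take $v=c$, and if $c\in\{p_i,q_i\}$ take one of $a_i,b_i$ on which $X'$ and $Y$ differ. This settles the case in which $I(X')$ is independent and not contained in $I(Y)$. It also settles the case in which $I(X')$ is dependent. For then $I(X')$ is $I(X)$ with one element added, so it contains a unique circuit, and we may choose $c$ in this circuit and outside $I(Y)$.

In the remaining case $I(X')\subseteq I(Y)$, and by parity there is some $c\in I(Y)-I(X')$. If $c\in S$, take $v=c$. If $c\in\{p_i,q_i\}$, then $I(X')$ contains neither $p_i$ nor $q_i$, because $I(Y)$ does not contain both. So $X'$ and $Y$ differ in exactly one of $a_i,b_i$, and we take this element as $v$. Either way $I(X'\btu\{v\})=I(X')\cup c\subseteq I(Y)$.
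\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
Let $x$ be a sign vector on $E$. Define
\[ Z=\{v\in S:x_v=1\}\cup\{p_i:x_{a_i}=1\}\cup\{q_i:x_{a_i}=-1\}, \]
which is balanced. Put $K=\{i:x_{a_i}\ne x_{b_i}\}$ and $c=\frac12\sum_i(x_{a_i}+x_{b_i})$. If $I(X)$ contains neither $p_i$ nor $q_i$ for every $i\in K$, then checking each pair separately gives
\begin{equation}\label{e.value}
x(X)=c+|I(X)\cap Z|-|I(X)-Z|+\sum_{i\in K}x(X\cap\{a_i,b_i\}).
\end{equation}

We first show that $\omega(D)\ge2r-2$. Take a basis of $Z$ in $M$, and discard its elements of the form $p_i$ or $q_i$ with $i\in K$. At most $|K|$ elements are discarded. Choose $X$ so that $I(X)$ is the set that remains and so that, for each $i\in K$, the set $X$ contains the one of $a_i,b_i$ on which $x$ is positive. By Equation~\eqref{e.value}, $x(X)\ge c+r_M(Z)$. In the same way there is a set $X'$ with $I(X')$ independent and $x(X')\le c-r_M(V-Z)$. Each of $X$ and $X'$ differs from a feasible set in at most one element, so Lemma~\ref{l.matroid} gives $W(x)\ge2r-3$. As $D$ is even, $W(x)$ is even, and therefore $W(x)\ge2r-2$.

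Now fix $v\in S$. Every member of $\A$ arises as the set $Z$ for a sign vector $x$ with $K=\emptyset$. For such an $x$ and a feasible set $X$, the integer
\[ x(X)-c=|I(X)\cap Z|-|I(X)-Z| \]
has the same parity as $r$, and $|I(X)\cap Z|\le r-1$. So $|x(X)-c|\le r-2$ whenever $|I(X)-Z|\le r-1$. If $Z=A_v$, this condition holds for all feasible $X$ avoiding $v$, since then $I(X)-Z\subseteq B_v$. If instead $Z$ is whichever of $A_u$ and $B_u$ contains $v$, for some $u\in S-v$, it holds for all feasible $X$ containing $v$, since then $v\in I(X)\cap Z$ and $|I(X)|\le r$. As $\omega(D)\ge2r-2$, these bounds show that $v$ is neither a loop nor a coloop, and they give
\[ \omega(D\ba v)\le2r-4 \qquad\text{and}\qquad \omega(D/v)\le2r-4. \]

Since $k\in\{2r-4,2r-3\}$, the delta-matroid $D$ is not in $\W_k$, while every minor of $D$ that omits an element of $S$ is in $\W_k$. A minimal minor of $D$ outside $\W_k$ is therefore an even excluded minor with at least $|S|\ge2^{k/12}$ elements.
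\end{proof}

By Theorem~\ref{t.cubic}, for large $k$ these excluded minors are not representable over any field.

\end{document}
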